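\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Lb}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\pen}{\mathbf p}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\hP}{\widehat P_n}
\newcommand{\hth}{\widehat\theta}
\newcommand{\op}{\mathrm{op}}
\newcommand{\row}{\mathrm{row}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\logit}{logit}

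\title{The oracle property in semi-parametric copula models\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider penalized M-estimators computed from ranks, when the dimension $d$ of the copula and the number $p$ of parameters both grow with the sample size $n$. Fermanian and Poignard proved the oracle property for fixed $d$ and $p=o(n^{1/4})$, and left the joint growth open. For well-conditioned models, we prove it for arbitrary $d$, for $\ln p=o(n)$, and for $o(\sqrt n)$ non-zero parameters larger than a multiple of $\sqrt{\ln p/n}$. It holds for every minimizer over an $\ell_1$-ball of fixed radius. The copula need not be smooth, and the derivatives of the loss only need a square-integrable envelope. Examples show that the conditions on the sparsity, the signal and the envelope are sharp, and that the theorem becomes false if the true margins are used instead of the ranks. The main tool is a dimension-free sub-Gaussian inequality for multivariate rank statistics with heavy-tailed scores. Geometrically mixing data are covered, with a logarithmic loss in the range of $\ln p$. We apply the results to Gaussian, single-index and vine copulas.
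\end{abstract}

\section{Introduction}

This paper deals with the sparse estimation of a parametric copula when the margins are unknown and the data are replaced by their ranks. In such models, the number $p$ of parameters is usually large because the number $d$ of variables is large. A Gaussian copula or a vine has a parameter for each pair of variables, and each covariate of a single-index copula adds both a variable and a parameter. A general theory of penalized M-estimation with ranks was given by Fermanian and Poignard~\cite{FP}. For fixed $d$ and $p^2\ln\ln n=o(\sqrt n)$, they construct a local minimizer whose error is $O_P(\sqrt p\,(n^{-1/2}\ln\ln n+a_n))$, where $a_n$ measures the bias due to the penalty. They also show that it has the oracle property of~\cite{FL,FanPeng}; see Theorems 3.1, 3.2, H.1 and H.2 of~\cite{FP}. Their argument rests on the weighted empirical copula process of~\cite{BBV}, and hence on the second-order smoothness condition of~\cite{Segers}. They leave open the case in which $p$ and $d$ diverge together, as well as the case of vines.

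The large sample theory of multivariate rank statistics goes back to~\cite{RSZ}, and was applied to copulas of fixed dimension in~\cite{GGR,Tsu}. In growing dimension, most results concern the Gaussian copula, through Kendall's tau and Spearman's rho~\cite{Liu,XZ} or through normal scores~\cite{ZG,Zhao}. In particular, Zhao~\cite{Zhao} recently obtained the rate $\sqrt{\ln d/n}$ for the normal-score correlation matrix for all $d$, with a sharp second-order term, by Gaussian concentration. For smooth copulas, B\"ucher and Pakzad~\cite{BP} linearize the low-dimensional margins of the unweighted empirical copula process when $\ln d=o(n^{1/3})$. Gauss and Nagler~\cite{GN2} study unpenalized stepwise estimators of vines of growing dimension, including with non-parametric margins. Their explicit conditions for truncated vines with known margins are $p\ln^2p=o(n)$ for consistency and $p^2\ln^2p=o(n)$ for normality. Finally, the theory of non-convex penalties with $p\gg n$ is well developed for ordinary data~\cite{ZZ,FXZ,LW,GN1}. It relies on deviation bounds that, to our knowledge, were not available for general rank statistics.

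Our contribution is threefold. First, we extend the main theorems of~\cite{FP} to arbitrary $d$ and exponentially large $p$. In the rate, $p$ is replaced by the number $s$ of non-zero parameters and the factor $\ln\ln n$ disappears. In well-conditioned models the oracle property holds for $s=o(\sqrt n)$, and we show that this range is sharp. Second, we prove that a multivariate rank statistic is sub-Gaussian, for every copula and in every dimension, as soon as its score and two weighted derivatives have a square-integrable envelope. The corresponding average with known margins may have no moment beyond the second. Ranks therefore allow for many more parameters than the true margins do. Third, we verify our regularity condition for the usual copula families and for vines built from them.

Section~\ref{s:frame} sets out the framework and Section~\ref{s:main} states the main results. Section~\ref{s:cond} treats conditional copulas, and Section~\ref{s:appl} treats Gaussian copulas and vines. The results on rank statistics are stated in Appendix~\ref{a:rank}. The remaining appendices contain the proofs.

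\section{The framework}\label{s:frame}

Let $X_1,\dots,X_n$, $n\ge3$, be identically distributed in $\R^d$, with continuous margins $F_1,\dots,F_d$. The law of $U_i=(F_j(X_{ij}))_{j\le d}$ is the copula $C$, and $U$ denotes a generic vector with this law. The pseudo-observations are $\widehat U_{ij}=(n+1)^{-1}\sum_k\1\{X_{kj}\le X_{ij}\}$. For $f:(0,1)^d\to\R$, set
\[
Pf=\int f\,dC,\qquad P_nf=\frac1n\sum_{i=1}^nf(U_i),\qquad \hP f=\frac1n\sum_{i=1}^nf(\widehat U_i),\qquad Z_n(f)=\hP f-Pf .
\]
We write $|\cdot|_q$ for the norms of vectors and $\|\cdot\|_q$ for the $L^q$ norms of random variables, a function $g$ being identified with $g(U)$. For matrices, $\|\cdot\|_\op$ is the spectral norm and $\|\cdot\|_\row$ is the largest absolute row sum. For $z\in[0,1]$, let $\bar z=\min(z,1-z)$. The symbol $\partial_j$ stands for $\partial/\partial u_j$.

Given a loss $\ell:\Theta\times(0,1)^d\to\R$, where $\Theta\subset\R^p$, we study any measurable choice of
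\begin{equation}\label{crit}
\hth\in\arg\min_{\theta\in\Theta}\Big\{\hP\ell(\theta;\cdot)+\sum_{k=1}^p\pen(\lambda_n,|\theta_k|)\Big\}.
\end{equation}
Canonical Maximum Likelihood corresponds to $\ell=-\ln c_\theta$, for a family of copula densities $c_\theta$. The target $\theta_0$ is the minimizer of the expected loss, so the model may be misspecified. Its support is $\A=\{k:\theta_{0,k}\ne0\}$, and $s=|\A|\ge1$.

The losses of interest explode on the boundary of the cube. We measure this as follows.

\begin{definition}\label{d:norm}
An \emph{envelope} is a square-integrable map $m:(0,1/2]\to[1,\infty)$ such that, for some $\eta\in(0,1/2]$,
\begin{equation}\label{env}
(z/x)^\eta\le m(x)/m(z)\le(z/x)^{1-\eta},\qquad 0<x\le z\le1/2 .
\end{equation}
For $f$ of class $C^2$ on $(0,1)^d$, the norm $[f]_m\in[0,\infty]$ is the smallest total sum of non-negative numbers $\beta_l,\beta_{jl},\beta_{jkl}$ such that, for all $u$, $j$ and $k$,
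\begin{equation}\label{norm}
\begin{gathered}
|f(u)|\le\sum_l\beta_l\,m(\bar u_l),\qquad \bar u_j|\partial_jf(u)|\le\sum_l\beta_{jl}\,m(\bar u_l),\\
\bar u_j\bar u_k|\partial_j\partial_kf(u)|\le\sum_l\beta_{jkl}\,m(\bar u_l).
\end{gathered}
\end{equation}
\end{definition}

The basic envelope is $m(x)=x^{-\omega}$ with $\omega\in(0,1/2)$, which is the growth allowed in~\cite{FP}. Condition~\eqref{env} costs nothing, because every non-increasing square-integrable function is dominated by an envelope (Appendix~\ref{a:reg}). Whatever $d$, only two derivatives are involved.

\begin{example}\label{ex:temp}
Call a $C^\infty$ map $g(\vartheta,u)$ of a fixed number of variables \emph{tempered} if, in the coordinates $\vartheta$ and $\logit u_j=\ln\{u_j/(1-u_j)\}$, the map and each of its derivatives grow at most polynomially in the $\logit u_j$, locally uniformly in $\vartheta$. Then $g$ and its $\vartheta$-derivatives have locally bounded norms $[\cdot]_m$, for $m(x)=x^{-\omega}$ and any $\omega\in(0,1/2)$. The Gaussian, Clayton ($\vartheta>0$), Gumbel ($\vartheta>1$) and bivariate Frank log-densities are tempered (Appendix~\ref{a:reg}).
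\end{example}

\section{Asymptotic properties}\label{s:main}

The law of the data, $d$, $p$, $\ell$, $\Theta$ and $\theta_0$ may all depend on $n$. The envelope $m$ and the positive constants $c_\alpha,D,r,L,\kappa,c_\pen,b$ below do not. We write $\lesssim$ for an inequality up to a factor that depends only on these fixed quantities.

\begin{assumption}\label{A1}
One of the following holds.
\begin{itemize}
\item[(a)] The $X_i$ are independent. We then set $N=n$.
\item[(b)] The $X_i$ belong to a strictly stationary sequence with strong mixing coefficients $\alpha(i)\le e^{-c_\alpha i}$, almost surely no coordinate has ties, and $m(x)=x^{-\omega}$ with $\omega\in(0,1/2)$. We then set $N=n/\ln^2n$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{A2}
$\Theta=\{\theta:|\theta-\theta^\circ|_1\le D\}$, where $\theta^\circ$ vanishes outside $\A$, and $|\theta_0-\theta^\circ|_1\le D-r$.
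\end{assumption}

\begin{assumption}\label{A3}
The mixed derivatives of $\ell$ of order at most three in $\theta$ and two in $u$ exist and are continuous. Every partial derivative $f$ of $\ell$ with respect to $\theta$, of order one, two or three, satisfies $\sup_{\theta\in\Theta}[f(\theta;\cdot)]_m\le L$.
\end{assumption}

\begin{assumption}\label{A4}
The excess risk $R(\theta)=P\{\ell(\theta;\cdot)-\ell(\theta_0;\cdot)\}$ satisfies $R(\theta)\ge\kappa|\theta-\theta_0|_2^2$ on $\Theta$, and $H=\nabla^2R(\theta_0)$ satisfies $\|H\|_\op\le L$.
\end{assumption}

\begin{assumption}\label{A5}
The map $x\mapsto\pen(\lambda,x)$ is non-decreasing and $\lambda$-Lipschitz on $[0,\infty)$, vanishes at zero, and satisfies $\pen(\lambda,x)\ge c_\pen\lambda\min(x,\lambda)$. In case (b), $\lambda_n\le(\ln n)^{-2(1-\omega)/(1-2\omega)}$.
\end{assumption}

No smoothness is imposed on $C$, and no convexity on $\ell$. With $\theta^\circ=0$, Assumption~\ref{A2} is a side constraint as in~\cite{LW}, and $\hth$ is a global minimizer. With $\theta^\circ=\theta_0$ we obtain local statements as in~\cite{FL,FP}, but on a neighborhood that does not shrink, and $|\theta_0|_1$ is then unrestricted. Assumption~\ref{A5} holds for the LASSO, the SCAD~\cite{FL} and the MCP~\cite{Zhang}. We call the penalty \emph{flat} if $\pen(\lambda,\cdot)$ is constant on $[b\lambda,\infty)$, as for the last two.

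Let $a_n$ be the smallest $a\ge0$ such that
\begin{equation}\label{an}
\pen(\lambda_n,|\theta_{0,k}|)-\pen(\lambda_n,|\theta_{0,k}+x|)\le a|x|+\kappa x^2/2,\qquad k\in\A,\ x\in\R .
\end{equation}
We always have $a_n\le\lambda_n$. For a flat penalty, $a_n=0$ when $\min_{k\in\A}|\theta_{0,k}|\ge(b+\sqrt{2b/\kappa})\lambda_n$. Indeed, the left-hand side of~\eqref{an} is at most $b\lambda_n^2$, and it is zero unless $|\theta_{0,k}+x|<b\lambda_n$.

Our first result places no restriction on $d$ or $s$.

\begin{theorem}\label{t:rate}
Suppose that Assumptions~\ref{A1}--\ref{A5} hold. There is a constant $c_0$ such that, if $\lambda_n\ge c_0\sqrt{\ln p/n}$ and $\sqrt n\lambda_n\to\infty$, then
\[
|\hth-\theta_0|_2=O_P\big(\sqrt s\,(n^{-1/2}+a_n)\big),\qquad |\hth-\theta_0|_1=O_P\big(s\,(n^{-1/2}+a_n)\big).
\]
\end{theorem}

When $p\to\infty$, this gives the usual rate $\sqrt{s\ln p/n}$ for all three penalties. For flat penalties and large enough coefficients, it gives the rate $\sqrt{s/n}$.

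The oracle property involves two further characteristics of the risk,
\[
K_n=1+\max_k\sup_{\theta\in\Theta}\|\nabla^2\partial_{\theta_k}R(\theta)\|_\op,\qquad
\Gamma_n=1+\|H_{\A\A}^{-1}\|_\row+\|H_{\A^c\A}H_{\A\A}^{-1}\|_\row .
\]
Quantities such as $\Gamma_n$ are standard in support recovery~\cite{FXZ,LW}. Our assumptions imply $K_n\lesssim p$ and $\Gamma_n\lesssim\sqrt s$. We call the model \emph{well-conditioned} if both are bounded. We also need the classical influence function of a rank statistic~\cite{RSZ,GGR},
\begin{equation}\label{infl}
f^*(u)=f(u)-Pf+\sum_{j=1}^d\E\big[\partial_jf(U)\,(\1\{u_j\le U_j\}-U_j)\big].
\end{equation}
Let $\psi$ be the vector with components $\{\partial_{\theta_k}\ell(\theta_0;\cdot)\}^*$, $k\in\A$, and let $M=\sum_{i\in\mathbb Z}\cov(\psi(U_0),\psi(U_i))$. In case (a), $M$ is the covariance matrix of $\psi(U)$. Finally, set
\[
\mu(x)=\Big(\int_0^{x\wedge1/2}m^2\Big)^{1/2},\qquad \varrho_n=\mu(1/N)/\sqrt N .
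\]
In both cases $\varrho_n=o(n^{-1/2})$. For $m(x)=x^{-\omega}$, $\varrho_n$ is of order $N^{\omega-1}$.

\begin{theorem}\label{t:oracle}
Suppose that Assumptions~\ref{A1}--\ref{A5} hold, that the penalty is flat and that $K_ns=o(\sqrt n)$. There is a constant $c_0$ such that, if
\[
\lambda_n\ge c_0\Gamma_n\sqrt{\ln p/n},\qquad \sqrt n\lambda_n/\Gamma_n\to\infty,\qquad \min_{k\in\A}|\theta_{0,k}|\ge c_0\lambda_n,
\]
then the following properties hold.
\begin{itemize}
\item[(i)] Support recovery: with probability tending to one, $\hth$ is interior to $\Theta$, its support is $\A$, and it minimizes the unpenalized loss over $\{\theta\in\Theta:\theta_{\A^c}=0\}$.
\item[(ii)] Asymptotic normality: let $Q_n$ be matrices with $s$ columns and a fixed number of rows, such that $\sup_n\|Q_n\|_\row<\infty$. Then
\[
Q_nH_{\A\A}(\hth-\theta_0)_\A=-Q_nP_n\psi+O_P(K_ns/n+\varrho_n).
\]
If $Q_nMQ_n^\top\to W$, then $\sqrt n\,Q_nH_{\A\A}(\hth-\theta_0)_\A$ converges in law to $\mathcal N(0,W)$.
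\end{itemize}
\end{theorem}

The proofs of all the results of this section are in Appendix~\ref{a:main}. The normalization of $Q_n$ is that of~\cite[Theorem H.2]{FP}. When $\Gamma_n$ is bounded, the rows of $Q_n$ may be rows of $H_{\A\A}^{-1}$, which gives the law of individual coefficients.

Since $K_ns\lesssim p^2$, our growth condition is always implied by that of~\cite{FP}, and their condition $\sqrt n\lambda_n^2\to0$ is not needed. For diverging $p$, their sparsity statement concerns the zero coefficients only, whereas (i) recovers the whole support. For a well-conditioned model with independent data and non-zero coefficients bounded away from zero, a suitable $\lambda_n$ exists whenever
\[
s=o(\sqrt n)\quad\text{and}\quad \ln p=o(n),\qquad\text{whatever } d .
\]

Both theorems can be transferred to larger parameter sets. Put $\Delta(\theta)=Z_n(\ell(\theta;\cdot)-\ell(\theta_0;\cdot))$.

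\begin{corollary}\label{c:large}
Let $\Theta'\supset\Theta$ be a set on which $R(\theta)\ge\kappa|\theta-\theta_0|_2^2$ and $\sup_{\theta\ne\theta_0}|\Delta(\theta)|/|\theta-\theta_0|_1=o_P(\lambda_n)$. If $s\lambda_n\to0$, then Theorems~\ref{t:rate} and~\ref{t:oracle} also apply to the minimizers over $\Theta'$.
\end{corollary}

The next result shows that the conditions on the sparsity, the signal and the envelope cannot be relaxed, and that ranks cannot be replaced by the true margins.

\begin{proposition}\label{p:sharp}
There are well-conditioned models with independent data and the following properties. They satisfy Assumptions~\ref{A2}--\ref{A4}, except that $m(x)=x^{-1/2}$ in (iii).
\begin{itemize}
\item[(i)] If $s/\sqrt n$ has a limit in $(0,\infty]$, then the conclusion of Theorem~\ref{t:oracle}(i) fails for every concave penalty, although all the coefficients equal one.
\item[(ii)] If $p\to\infty$, $s=1$ and the non-zero coefficient equals $\min(1/2,\sqrt{\ln p/n})$, then no estimator recovers its position consistently, uniformly over the $p$ positions.
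\item[(iii)] With $p=1$, a flat penalty and $\lambda_n\to0$, the error $\hth-\theta_0$ is of exact order $\sqrt{\ln n/n}$.
\item[(iv)] Let $m(x)=x^{-\omega}$, $\theta_0=(1,0,\dots,0)$, $\lambda_n\le1$ and $p/n^{1/\omega}\to\infty$. If $\hP$ is replaced by $P_n$ in~\eqref{crit}, then the event in Theorem~\ref{t:oracle}(i) has probability tending to zero.
\end{itemize}
\end{proposition}

The threshold $\sqrt n$ in (i) is familiar from likelihood theory without ranks~\cite{Portnoy}. The reason for (iv) is that the values in each column of ranks are deterministic. Thus no column contains an outlier, however many columns there are.

\begin{remark}
Assumption~\ref{A3} and the $g_\omega$-regularity of~\cite{FP} are not nested. The latter allows for jumps, but it involves variations of order $d$ and is used with a smooth copula. Our improvements carry over to that setting. Suppose that $d$ is fixed and that Corollary A.2 of~\cite{FP} applies to the family of all the derivatives listed in Assumption~\ref{A3}. It bounds $\sup_f\sqrt n|Z_n(f)|$ in probability by every divergent sequence, so this supremum is $O_P(1)$. The bounds of Lemma~\ref{l:unif} below then hold in probability, by the mean value theorem. They are the only facts about the data used to prove Theorem~\ref{t:rate}, Theorem~\ref{t:oracle}(i) and the expansion~\eqref{expansion}.
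\end{remark}

\section{Conditional copula models}\label{s:cond}

Consider a response of fixed dimension $d_0$ and $p$ covariates, all with unknown continuous margins. Let $(U,V)\in(0,1)^{d_0}\times(0,1)^p$ be their probability transforms. As in~\cite[Section 4]{FP}, the covariates affect only the copula of the response. Given $V$, the vector $U$ has the copula density $c_t$ with $t=\theta_0^\top(V-\1/2)$, where $(c_t)_{t\in\R}$ is a fixed family that includes the link function. The loss is
\[
\ell(\theta;u,v)=-\ln c_{\theta^\top(v-\1/2)}(u).
\]
All variables are replaced by their ranks, so $d=d_0+p$ diverges with $p$.

\begin{proposition}\label{p:cond}
Suppose that $(t,u)\mapsto\ln c_t(u)$ is tempered, and that $t\mapsto c_t$ is injective with positive Fisher information. Suppose that the eigenvalues of $\cov(V)$ are bounded away from zero and infinity, and that $|\theta_0|_1\le D-r$. Then Assumptions~\ref{A2}--\ref{A4} hold with $\theta^\circ=0$ and $m(x)=x^{-\omega}$, and $K_n$ is bounded.
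\end{proposition}

The proof is in Appendix~\ref{a:reg}. The proposition covers the Clayton and Gumbel families with a smooth link whose derivative does not vanish. For independent data and a suitable $\lambda_n$, the global minimizer is thus consistent as soon as $s\ln p=o(n)$.

\section{Applications}\label{s:appl}

The claims of this section are verified in Appendix~\ref{a:reg}, with $m(x)=x^{-\omega}$.

\subsection{Gaussian copulas}

Let $z_j=\Phi^{-1}(u_j)$ and let $\theta$ collect the $p=d(d-1)/2$ free entries of a correlation matrix $\Sigma$. Take
\[
\ell(\theta;u)=\tfrac12\ln\det\Sigma+\tfrac12z^\top\Sigma^{-1}z .
\]
The target is $\Sigma_0=P(zz^\top)$, whether or not $C$ is Gaussian. Suppose that $\|\Sigma_0\|_\op$ and $\|\Sigma_0^{-1}\|_\row$ are at most a constant $K\ge1$. Then Assumptions~\ref{A2}--\ref{A4} hold on the ball of radius $1/(2K)$ around $\theta_0$, and $K_n$ is bounded. If moreover $\sqrt{\ln d/n}=o(\lambda_n)$ and $s\lambda_n\to0$, then Corollary~\ref{c:large} applies to
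\[
\Theta'=\{\theta:\ \Sigma\succ0,\ \|\Sigma\|_\op\le2K,\ \|\Sigma^{-1}\|_\row\le2K\},
\]
which does not depend on $\theta_0$. For the least squares loss $\sum_{j<k}(z_jz_k-\Sigma_{jk})^2$, we have $H=2I$ and $K_n=1$, so the model is well-conditioned for every copula.

\subsection{Vine copulas}

Consider simplified vines whose pair-copulas come from a finite list of families. We require that each family has a tempered log-density and that its two conditional distribution functions have tempered logits. This holds for the Gaussian, Clayton and Frank families. Suppose that the true pair parameters stay in compact subsets of the interiors of their domains, and let $\ell$ be minus the joint log-density.

Then Assumption~\ref{A3} holds near $\theta_0$ for every vine of fixed dimension. It also holds, uniformly in $d$, for D-vines truncated at a fixed level. In both cases, if $\nabla R(\theta_0)=0$ and the eigenvalues of $H$ are bounded away from zero, then Assumption~\ref{A4} holds on a ball of fixed radius around $\theta_0$, and the model is well-conditioned. Truncated D-vines therefore have the oracle property for $\ln d=o(n)$ and $s=o(\sqrt n)$, when the data are independent and the signal condition holds.

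\section{Conclusion}

For well-conditioned copula models, estimating the margins by ranks restricts neither the dimension nor the smallest detectable signal, and it removes the need for light-tailed scores. Several questions remain. Our main parameter set has a bounded $\ell_1$-radius, and we have not treated targets on its boundary, such as null mixture weights. We do not claim that the dependence on $K_n$ and $\Gamma_n$ is optimal when they diverge. We have not addressed the computation of the minimizer, or margins that depend on covariates.

\appendix

\section{Multivariate rank statistics in arbitrary dimension}\label{a:rank}

Set $\delta_n(q)=\sqrt{q/n}$ in case (a) of Assumption~\ref{A1}, and $\delta_n(q)=\sqrt{q/n}+(q/N)^{1-\omega}$ in case (b). In this appendix and the next, constants depend only on $m$ and $c_\alpha$. In particular, they do not depend on $n$, $d$ or $C$.

\begin{theorem}\label{t:rank}
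Suppose that Assumption~\ref{A1} holds and that $[f]_m\le1$.
\begin{itemize}
\item[(i)] $\|Z_n(f)\|_q\lesssim\delta_n(q)$ for every $q\ge2$.
\item[(ii)] $\|Z_n(f)-P_nf^*\|_2\lesssim\varrho_n$.
\item[(iii)] In case (a), there is a constant $c$ such that, for every $t\ge1$,
\[
\Pb\Big(|Z_n(f)|>\sqrt{2t/n}\,\big\{\|f^*\|_2+c\,\mu(t/n)\big\}\Big)\le3e^{-t}.
\]
\end{itemize}
\end{theorem}

Since $\mu(0+)=0$, the bound (iii) has the exact Gaussian constant in the whole range $t=o(n)$. For independent data and $m(x)=x^{-\omega}$, the rate in (ii) is attained by $f(u)=u_1^{-\omega}$. Indeed, then $f^*=0$ and $Z_n(f)$ is a Riemann sum error of order $n^{\omega-1}$. For the product of normal scores under a Gaussian copula,~\cite{Zhao} gives a smaller remainder.

Square-integrability is also the condition in H\'ajek's theory of linear rank statistics~\cite{H68}. Our proof starts from the Chernoff--Savage expansion used in~\cite{RSZ}. Before expanding, we modify $f$ near the boundary at a level that depends on $q$, as in the analysis of trimmed means~\cite{LM}. Here the modification occurs only in the proof.

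We also need uniformity over an $\ell_1$-ball. Such bounds are usually derived for single-index losses, by symmetrization and contraction~\cite{MBM,BeyP}. The next result uses only smoothness in $\theta$. Its proof is a telescoped form of Maurey's empirical method~\cite{Pisier}, combined with a change of measure of the kind used in PAC-Bayesian bounds.

\begin{theorem}\label{t:unif}
Suppose that Assumption~\ref{A1} holds. Let $T\subset\R^p$ be convex and compact, with $\ell_1$-diameter $D_T$. Let $F(\theta;u)$ have continuous mixed derivatives of order at most two in each of $\theta$ and $u$, and suppose that
\[
L_F=\sup_{\theta\in T}[F(\theta;\cdot)]_m+D_T^2\max_{k,l}\sup_{\theta\in T}[\partial_{\theta_k}\partial_{\theta_l}F(\theta;\cdot)]_m<\infty .
\]
Let $\nu$ be a finitely supported probability on $T$, and let $q\ge2$. There is a random variable $\Xi$ with $\|\Xi\|_q\lesssim L_F\delta_n(q)$ such that, simultaneously for all probabilities $\pi\ll\nu$,
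\[
|Z_n(F(\theta_\pi;\cdot))|\le\chi(\pi)^{1/q}\,\Xi,\qquad\text{where}\quad\theta_\pi=\sum_x\pi(x)\,x,\quad\chi(\pi)=\sum_x\frac{\pi(x)^2}{\nu(x)}.
\]
\end{theorem}

\section{Proofs of Theorems~\ref{t:rank} and~\ref{t:unif}}

\subsection{Preliminaries}

Let $\mathsf v(g)^2=\sum_{i\in\mathbb Z}|\cov(g(U_0),g(U_i))|$. For bounded $g$ and $q\ge2$,
\begin{equation}\label{bern1}
\|(P_n-P)g\|_q\lesssim\mathsf v(g)\sqrt{q/n}+\|g\|_\infty\,q/N .
\end{equation}
In case (a), this is Bernstein's inequality. In case (b), it follows by integration from~\cite[Theorem 2]{MPR}, which states that, for centered $g$ and some $c>0$ depending only on $c_\alpha$,
\[
\Pb(n|P_ng|\ge x)\le2\exp\big\{-cx^2/(n\mathsf v(g)^2+\|g\|_\infty^2+x\|g\|_\infty\ln^2n)\big\}.
\]
In case (b), fix $\tau\in(2,1/\omega)$. Davydov's inequality~\cite{Dav} gives $|\cov(g(U_0),g(U_i))|\lesssim\alpha(|i|)^{1-2/\tau}\|g\|_\tau^2$ for $i\ne0$. Applying it to all these lags, or only to those larger than a multiple of $\ln n$, we get
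\begin{equation}\label{dav}
\mathsf v(g)\lesssim\|g\|_\tau,\qquad\mathsf v(g)^2\lesssim\|g\|_2^2\ln n+\|g\|_\tau^2/n .
\end{equation}
In both cases, therefore,
\begin{equation}\label{bern2}
\|(P_n-P)g\|_q\lesssim\|g\|_2\sqrt{q/N}+\|g\|_\infty\,q/N .
\end{equation}

Let $h,h_1,\dots,h_k$ be non-negative and non-increasing. Each column of pseudo-observations is a permutation of $1/(n+1),\dots,n/(n+1)$, so that
\begin{equation}\label{grid}
(\hP+P)h(\bar u_j)\le6\int_0^{1/2}h .
\end{equation}
Evaluating every factor at the smallest argument gives
\begin{equation}\label{prod}
h_1(x_1)\cdots h_k(x_k)\le\sum_{i=1}^k(h_1\cdots h_k)(x_i).
\end{equation}
This inequality reduces all our expectations to univariate ones, which is why the copula plays no role.

\subsection{Proof of Theorem~\ref{t:rank}}

Fix coefficients as in~\eqref{norm}, with total sum at most one.

\paragraph{Step 1: influence functions.}
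Let $h\ge0$ be non-increasing and square-integrable on $(0,1/2]$, and set $h^\sharp(x)=\int_0^{1/2}h(z)/(z\vee x)\,dz$. Then $h^\sharp\ge h$ and $h^\sharp\ge2\int h$. Hardy's inequality and its dual give $\int(h^\sharp)^2\le16\int h^2$, and~\eqref{env} gives $m^\sharp\le2m/\eta$.

Suppose that a $C^1$ map $g$ satisfies the first two bounds in~\eqref{norm} with $h$ in place of $m$. For $x,z\in(0,1)$,
\[
|\1\{x\le z\}-z|\le\bar z+\1\{\bar x\le\bar z\}\le2\bar z/(\bar z\vee\bar x).
\]
By~\eqref{prod}, the $j$-th term of the sum defining $g^*$ is thus at most, in absolute value,
\[
2\sum_l\beta_{jl}\,\E\frac{h(\bar U_l)}{\bar U_j\vee\bar u_j}\le8\sum_l\beta_{jl}\,h^\sharp(\bar u_j).
\]
Hence $Pg^*=0$ by Fubini's theorem and, for some probability vector $(w_j)$,
\begin{equation}\label{star}
|g^*(u)|\lesssim\sum_jw_j\,h^\sharp(\bar u_j).
\end{equation}
In particular, $\|f^*\|_2\lesssim1$.

\paragraph{Step 2: shrinking the cube.}
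Fix $q\ge2$. We take $q=2$ for (ii) and $q=t\vee2$ for (iii). If $q>N/4$, the three claims follow from $|Z_n(f)|\lesssim1$, which holds by~\eqref{grid}, and from $\|f^*\|_2\lesssim1$. Otherwise, let $\eps$ be the power of $1/2$ in $[q/N,2q/N)$, so that $1/n\le\eps\le1/4$.

For $x\in[0,\eps]$, let $u^x$ have coordinates $x+(1-2x)u_j$. Then $\overline{u^x_j}\ge\bar u_j\vee x$. Define $f_\eps(u)=f(u^\eps)$ and $m_\eps(z)=m(z)\min(1,\eps/z)$. By~\eqref{env},
\[
\int_0^\eps\frac{m(z\vee x)}{z\vee x}\,dx\lesssim m_\eps(z),\qquad\int_0^{1/2}m_\eps\lesssim\eps m(\eps),\qquad\int_0^{1/2}m_\eps^2\le2\mu(\eps)^2 .
\]
Integrate the derivatives of $f(u^x)$ and $(\partial_jf)(u^x)$ over $x\in[0,\eps]$, and use~\eqref{prod}. This gives
\begin{align*}
|f-f_\eps|&\lesssim\sum_{j,l}\beta_{jl}\{m_\eps(\bar u_j)+m_\eps(\bar u_l)\},\\
\bar u_j|\partial_j(f-f_\eps)|&\lesssim\sum_{k,l}\beta_{jkl}\{m_\eps(\bar u_k)+m_\eps(\bar u_l)\}+\sum_l\beta_{jl}\,m_\eps(\bar u_l).
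\end{align*}
The last sum accounts for the factor $1-2\eps$ in $\partial_jf_\eps$, since $2\eps m\le m_\eps$. By~\eqref{grid} and~\eqref{star},
\begin{equation}\label{shrink}
|Z_n(f-f_\eps)|\lesssim\eps m(\eps)\quad\text{almost surely},\qquad\|f^*-f_\eps^*\|_2\lesssim\mu(\eps).
\end{equation}
Moreover,~\eqref{star} applies to $f_\eps$ with $h=m$. In case (b), it follows that $\|f^*\|_\tau+\|f_\eps^*\|_\tau\lesssim1$.

Set $y(z)=(\bar z\vee\eps)/\eps\ge1$, $y_j=y(u_j)$ and $\phi_j=y_j^{-1-\eta/2}$. By~\eqref{env},
\begin{equation}\label{der}
|\partial_jf_\eps|\le\frac{m(\eps)}{\eps}\sum_l\frac{\beta_{jl}}{y_jy_l^\eta},\qquad
|\partial_j\partial_kf_\eps|\le\frac{m(\eps)}{\eps^2}\sum_l\frac{\beta_{jkl}}{y_jy_ky_l^\eta}.
\end{equation}
We have $y_j^{-1}y_l^{-\eta}\le\phi_j+\phi_l$ and $P\phi_j\lesssim\eps$. Therefore
\begin{equation}\label{sup}
\|f_\eps^*\|_\infty\le2m(\eps)+\sum_jP|\partial_jf_\eps|\lesssim m(\eps).
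\end{equation}
The next three steps prove that
\begin{equation}\label{core}
\|Z_n(f)-P_nf_\eps^*\|_q\lesssim\eps m(\eps).
\end{equation}

\paragraph{Step 3: the marginal errors.}
Let $q'=32q/\eta\ge64q$. By~\eqref{bern2},
\begin{equation}\label{bern3}
\|(P_n-P)g\|_{q'}\lesssim\sqrt\eps\,\|g\|_2+\eps\|g\|_\infty,\qquad\text{and hence}\qquad\|P_n\phi_j\|_{q'}\lesssim\eps .
\end{equation}
Put $\gamma=1/2+\eta/4\le5/8$, and define
\[
e_j(z)=(P_n-P)\1\{u_j\le z\},\qquad\xi_j=1+\sup_z\frac{|e_j(z)|}{\eps\,y(z)^\gamma}.
\]
Applying~\eqref{bern3} to the indicator or to its complement gives $\|e_j(z)\|_{q'}\lesssim\eps\,y(z)^{1/2}$. On the grid $\eps\mathbb Z\cap(0,1)$, the function $y$ takes integer values, each at most twice. The maximum of $|e_j|/(\eps y^\gamma)$ over the grid thus has $L^{q'}$ norm $\lesssim(\sum_{k\ge1}k^{-\eta q'/4})^{1/q'}\lesssim1$. Between consecutive points of $\eps\mathbb Z$, monotonicity shows that $|e_j|$ exceeds its larger endpoint value by at most $\eps$, while $y$ varies by a factor of at most two. Since $e_j(0)=e_j(1)=0$, we conclude that $\|\xi_j\|_{q'}\lesssim1$.

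We have $|\widehat U_{ij}-U_{ij}-e_j(U_{ij})|\le1/n\le\eps$, and so
\begin{equation}\label{move}
|\widehat U_{ij}-U_{ij}|\le\xi_j\,\eps\,y(U_{ij})^\gamma .
\end{equation}
For every $z$ between $U_{ij}$ and $\widehat U_{ij}$, this implies
\begin{equation}\label{comp}
y(z)\ge y(U_{ij})/(2\xi_j)^3 .
\end{equation}
Indeed, if $y(U_{ij})^{1-\gamma}\ge2\xi_j$, then $y(z)\ge y(U_{ij})/2$, because $y$ is $\eps^{-1}$-Lipschitz. Otherwise $y(U_{ij})\le(2\xi_j)^3$, and we use $y(z)\ge1$.

\paragraph{Step 4: Taylor expansion.}
Write
\[
\hP f_\eps-P_nf_\eps=\sum_jP_n[\partial_jf_\eps\cdot e_j(u_j)]+R_1 .
\]
By~\eqref{der},~\eqref{move} and~\eqref{comp},
\[
|R_1|\lesssim m(\eps)\sum_{j,l}\beta_{jl}\,P_n[y_j^{-1}y_l^{-\eta}]
+m(\eps)\sum_{j,k,l}\beta_{jkl}(\xi_j\xi_k\xi_l)^4\,P_n[y_j^{\gamma-1}y_k^{\gamma-1}y_l^{-\eta}].
\]
Since $2(1-\gamma)+\eta=1+\eta/2$, the last integrand is at most $\phi_j+\phi_k+\phi_l$ by~\eqref{prod}. H\"older's inequality with thirteen factors and~\eqref{bern3} give $\|R_1\|_q\lesssim\eps m(\eps)$.

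Integrating in $u$ with $e_j$ held fixed, we have $\sum_jP[\partial_jf_\eps\cdot e_j(u_j)]=P_nf_\eps^*-(P_n-P)f_\eps$. Thus
\begin{equation}\label{decomp}
Z_n(f_\eps)=P_nf_\eps^*+R_1+\sum_j(P_n-P)[\partial_jf_\eps\cdot e_j(u_j)].
\end{equation}

\paragraph{Step 5: the degenerate term.}
By~\eqref{der}, $\partial_jf_\eps=\eps^{-1}m(\eps)\sum_l\beta_{jl}g_{jl}$ for deterministic measurable maps with $|g_{jl}|\le y_j^{-1}y_l^{-\eta}$. In view of~\eqref{shrink} and~\eqref{decomp}, the bound~\eqref{core} follows if
\begin{equation}\label{degen}
\|(P_n-P)[g\,e_j(u_j)]\|_q\lesssim\eps^2\qquad\text{whenever }|g|\le y_j^{-1}y_l^{-\eta}.
\end{equation}
Write $g=g_1+g_2$ with $g_1=g\1\{y_j\le y_l^3\}$. Since $3(1-\gamma)\ge1$,
\[
|g_2\,e_j(u_j)|\le\xi_j\eps\,y_j^{\gamma-1}y_l^{-\eta}\1\{y_j>y_l^3\}\le\xi_j\eps\,\phi_l .
\]
The contribution of $g_2$ is therefore at most $\eps\|\xi_j(P_n+P)\phi_l\|_q\lesssim\eps^2$.

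Next, $|g_1|\le y_j^{-1-\eta/3}$. By the symmetry $u_j\mapsto1-u_j$, it suffices to treat the case in which $g_1$ vanishes for $u_j>1/2$. For a power $a$ of $1/2$ in $[\eps,1/4]$ and $0\le k<1/(2a)$, let $J_{a,k}$ be the indicator of $u_j\in(ka,(k+1)a]$. Let $z\in(k_0\eps,(k_0+1)\eps]$ with $z\le1/2$. By the binary expansion of $k_0$, the interval $(0,k_0\eps]$ is the disjoint union of the intervals $((k-1)a,ka]$ over the pairs $(a,k)$ with $k$ odd and $z\in(ka,(k+1)a]$. The remaining piece $(k_0\eps,z]$ contributes at most $(P_n+P)J_{\eps,k_0}$ to $|e_j(z)|$. Hence
\begin{align*}
|(P_n-P)[g_1e_j(u_j)]|\le{}&\sum_a\sum_{k\text{ odd}}|(P_n-P)J_{a,k-1}|\;|(P_n-P)(g_1J_{a,k})|\\
&+\sum_{k\ge0}(k\vee1)^{-1-\eta/3}\{(P_n+P)J_{\eps,k}\}^2 .
\end{align*}
By~\eqref{bern3}, the two factors in the double sum have $L^{2q}$ norms $\lesssim\sqrt{\eps a}$ and $\lesssim\sqrt{\eps a}\,\{\eps/(ka)\}^{1+\eta/3}$. Their product has $L^q$ norm $\lesssim\eps^2(\eps/a)^{\eta/3}k^{-1-\eta/3}$, and the sum of these bounds over $a$ and $k$ is $\lesssim\eps^2$. The last sum has the same bound, since $\|(P_n+P)J_{\eps,k}\|_{2q}\lesssim\eps$. This proves~\eqref{degen}, and hence~\eqref{core}.

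\paragraph{Step 6: conclusion.}
Since $m$ is non-increasing, $\eps m(\eps)\le\sqrt\eps\,\mu(\eps)$ and $\mu(4x)\le2\mu(x)$. By~\eqref{bern1},~\eqref{sup} and $\mathsf v(f_\eps^*)\lesssim1$, we have $\|P_nf_\eps^*\|_q\lesssim\sqrt{q/n}+\eps m(\eps)$. Together with~\eqref{core}, this gives (i).

For (ii), we have $\eps<4/N$. By~\eqref{shrink}, and by~\eqref{dav} in case (b),
\[
\|P_n(f^*-f_\eps^*)\|_2\le\mathsf v(f^*-f_\eps^*)/\sqrt n\lesssim\mu(\eps)/\sqrt N+1/n\lesssim\varrho_n,
\]
and~\eqref{core} concludes.

For (iii), we have $t/n\le\eps\le4t/n$. By Markov's inequality, the variable in~\eqref{core} is $\lesssim\eps m(\eps)$ in absolute value, outside an event of probability $e^{-t}$. By Bernstein's inequality,
\[
|P_nf_\eps^*|\le\|f_\eps^*\|_2\sqrt{2t/n}+\|f_\eps^*\|_\infty\,t/n
\]
outside an event of probability $2e^{-t}$. It remains to use~\eqref{shrink} and~\eqref{sup}. \qed

\subsection{Proof of Theorem~\ref{t:unif}}

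Bounded sets of coefficients in~\eqref{norm} are relatively compact. Hence $[\cdot]_m$ is lower semicontinuous under pointwise convergence of a map and of its first two derivatives. Integrals over a segment of parameters, such as Taylor remainders, can thus be bounded in this norm in the usual way.

Write $F(\theta)=F(\theta;\cdot)$. For $x_1,\dots,x_k\in T$, let $x^{(k)}$ be their mean, and let $x^{(k,i)}$ be the mean with $x_i$ left out. Define
\[
g_1=F(x_1),\qquad g_k=F(x^{(k)})-\frac1k\sum_{i=1}^kF(x^{(k,i)}),\quad k\ge2 .
\]
The vectors $x^{(k,i)}-x^{(k)}=(x^{(k,i)}-x_i)/k$ sum to zero and have $\ell_1$-norm at most $D_T/k$. A second-order expansion at $x^{(k)}$ therefore gives $[g_k]_m\le L_F/k^2$.

Fix the data and draw the $x_i$ independently from $\pi$. The expectation of $Z_n(F(x^{(k)}))$ tends to $Z_n(F(\theta_\pi))$, by continuity and the law of large numbers. Each $x^{(k,i)}$ has the law of $x^{(k-1)}$, so telescoping gives
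\[
Z_n(F(\theta_\pi))=\sum_{k\ge1}\int Z_n(g_k)\,d\pi^{\otimes k}.
\]
By the Jensen and Cauchy--Schwarz inequalities,
\[
\int|Z_n(g_k)|\,d\pi^{\otimes k}\le\Big(\int|Z_n(g_k)|^{kq/2}d\pi^{\otimes k}\Big)^{2/(kq)}\le\chi(\pi)^{1/q}\,\Xi_k,
\]
where $\Xi_k=(\int|Z_n(g_k)|^{kq}d\nu^{\otimes k})^{1/(kq)}$ does not depend on $\pi$. By Theorem~\ref{t:rank}(i),
\[
\|\Xi_k\|_q\le\|\Xi_k\|_{kq}\lesssim L_Fk^{-2}\delta_n(kq)\le L_Fk^{-1-\eta}\delta_n(q).
\]
Take $\Xi=\sum_k\Xi_k$. \qed

\section{Additional proofs}\label{a:main}

We write $\lambda=\lambda_n$, and $(\mathbf e_k)$ for the canonical basis of $\R^p$. Up to a term free of $\theta$, the empirical loss is $\Lb_n=R+\Delta$. Assumption~\ref{A3} allows differentiation under $P$. Assumptions~\ref{A2} and~\ref{A4} give $\nabla R(\theta_0)=0$ and $H\succeq2\kappa I$.

\begin{lemma}\label{l:unif}
Under Assumptions~\ref{A1}--\ref{A3}, the following bounds hold.
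\begin{itemize}
\item[(i)] $G_n=\sup_{\theta\in\Theta}|\nabla\Delta(\theta)|_\infty$ satisfies $\|G_n\|_q\lesssim\delta_n(q)$ for $q\ge2\vee\ln p$.
\item[(ii)] Let $0<\rho\le r$ and $|a|_1\le1$. The supremum of $|a^\top\{\nabla\Delta(\theta_0+v)-\nabla\Delta(\theta_0)\}|$ over the vectors $v$ with $v_{\A^c}=0$ and $|v|_2\le\rho/\sqrt s$ has $L^2$ norm $\lesssim\rho/\sqrt n$.
\item[(iii)] There is $Y_n=O_P(n^{-1/2})$ such that $|\Delta(\theta)|\le\sqrt s\,|\theta-\theta_0|_2\,Y_n$ for all $\theta\in\Theta$ with $\theta_{\A^c}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply Theorem~\ref{t:unif} to $F=\partial_{\theta_k}\ell$, with $\nu$ uniform on the $2p$ vertices of $\Theta$. Every $\theta\in\Theta$ equals $\theta_\pi$ for some $\pi$ with $\chi(\pi)\le2p$. The maximum over $k$ costs a further factor $p^{1/q}\le e$.

(ii) Take $q=2$, $T=\{\theta:|\theta-\theta_0|_1\le\rho\}$ and $F(\theta)=a^\top\{\nabla_\theta\ell(\theta;\cdot)-\nabla_\theta\ell(\theta_0;\cdot)\}$. Then $L_F\lesssim\rho$ and $\delta_n(2)\lesssim n^{-1/2}$. Let $\nu$ give mass $1/2$ to $\theta_0$ and mass $1/(4s)$ to each point $\theta_0\pm\rho\mathbf e_k$, $k\in\A$. Let $\pi$ give mass $|v_k|/\rho$ to $\theta_0+\rho\,\mathrm{sgn}(v_k)\mathbf e_k$, and the rest to $\theta_0$. Then $\theta_\pi=\theta_0+v$ and $\chi(\pi)\le2+4s|v|_2^2/\rho^2\le6$.

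(iii) Write $v=\theta-\theta_0$. Let $S_k$ be the supremum of $|\partial_{\theta_k}\Delta(\theta_0+v)|$ over the set in (ii) with $\rho=r$. By (ii) and Theorem~\ref{t:rank}(i), $\E S_k^2\lesssim1/n$. The inequality $|\Delta(\theta)|\le|v|_2(\sum_{k\in\A}S_k^2)^{1/2}$ settles the case $|v|_2\le r/\sqrt s$.

For the other $\theta$, let $\pi_\theta$ give mass $(\theta_k-\theta^\circ_k)_\pm/D$ to $\theta^\circ\pm D\mathbf e_k$, $k\in\A$, and the rest to $\theta^\circ$. Its mean is $\theta$. Let $\nu$ be the average of three laws: $\pi_{\theta_0}$, the point mass at $\theta^\circ$, and the uniform law on these $2s$ vertices. At the two vertices with index $k$, we have $\pi_\theta\le\pi_{\theta_0}+|v_k|/D$. Hence
\[
\chi(\pi_\theta)\le9+24s|v|_2^2/D^2\lesssim s|v|_2^2 .
\]
Apply Theorem~\ref{t:unif} with $q=2$ and $F(\theta)=\ell(\theta;\cdot)-\ell(\theta_0;\cdot)$.
\end{proof}

We use (i) as follows. Let $c_0\ge1$, and let $\Gamma=1$ for Theorem~\ref{t:rate} and $\Gamma=\Gamma_n$ for Theorem~\ref{t:oracle}. Then $q=n\lambda^2/(c_0\Gamma)^2$ is at least $\ln p$ and tends to infinity. By Assumption~\ref{A5}, $\delta_n(q)\le2\sqrt{q/n}$. Markov's inequality shows that, with probability at least $1-e^{-q}\to1$,
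\begin{equation}\label{event}
\Gamma G_n\lesssim\lambda/c_0,
\end{equation}
where the implicit constant does not depend on $c_0$. We also note that, with $c_1=\min(c_\pen,\kappa/2)$,
\begin{equation}\label{penlow}
\kappa x^2/2+\pen(\lambda,x)\ge c_1\lambda x,\qquad x\ge0 .
\end{equation}

\subsection{Proofs of Theorem~\ref{t:rate} and Corollary~\ref{c:large}}

Let $v=\hth-\theta_0$. Comparing the criterion at $\hth$ and at $\theta_0$, and using~\eqref{an}, we get
\[
\kappa|v|_2^2+\sum_{k\notin\A}\pen(\lambda,|v_k|)\le|\Delta(\hth)|+a_n|v_\A|_1+\frac\kappa2|v_\A|_2^2 .
\]
Setting the coordinates of $\hth$ outside $\A$ to zero gives a point of $\Theta$. Hence Lemma~\ref{l:unif} yields $|\Delta(\hth)|\le G_n|v_{\A^c}|_1+\sqrt s\,Y_n|v_\A|_2$. For $c_0$ large,~\eqref{event} gives $G_n\le c_1\lambda/2$. Then, by~\eqref{penlow},
\begin{equation}\label{basic}
\frac\kappa2|v|_2^2+\frac{c_1}2\lambda|v_{\A^c}|_1\le\sqrt s\,(Y_n+a_n)|v|_2 .
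\end{equation}
Consequently
\begin{equation}\label{rate}
|v|_2^2+\lambda|v_{\A^c}|_1=O_P\big(s(n^{-1/2}+a_n)^2\big).
\end{equation}
Since $|v_\A|_1\le\sqrt s|v|_2$ and $n^{-1/2}+a_n\le2\lambda$ for large $n$, Theorem~\ref{t:rate} follows.

For a minimizer over $\Theta'$, the same argument gives~\eqref{basic} with $Y_n$ replaced by $o_P(\lambda)$. Thus $|v|_1=O_P(s\lambda)=o_P(1)$. With probability tending to one, this minimizer lies in $\Theta$, and it is then a minimizer over $\Theta$. This proves the corollary. \qed

\subsection{Proof of Theorem~\ref{t:oracle}}

\emph{Point (i).} The statements below hold with probability tending to one, for $c_0$ large enough. We have $a_n=0$. By Theorem~\ref{t:rate}, $|v|_1=O_P(s/\sqrt n)=o_P(1)$, so $\hth$ is interior to $\Theta$. Define
\[
\Ec=\{k\in\A:|\hth_k|\le b\lambda\},\qquad B=\lambda|\Ec|+|v_{\A^c}|_1 .
\]
We show that $B=0$ by constructing a competitor to $\hth$.

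Let $z=\nabla_\A\Lb_n(\hth)$. By minimality, $|z_k|\le\lambda$, and $z_k=0$ for $k\in\A\setminus\Ec$. For $k\in\Ec$, we have $|v_k|\ge(c_0-b)\lambda\ge\lambda$. Hence $|z|_2^2\le\lambda^2|\Ec|\le|v|_2^2$, and~\eqref{rate} gives $B=O_P(s/(n\lambda))$. Define $w$ and $\theta'$ by
\[
w_{\A^c}=v_{\A^c},\qquad w_\A=H_{\A\A}^{-1}(z-H_{\A\A^c}v_{\A^c}),\qquad\theta'=\hth-w .
\]
Then $(Hw)_\A=z$, $|w|_2\lesssim|v|_2$ and $|w|_1\le\Gamma_nB=o_P(1)$. In particular, $\theta'\in\Theta$.

Let $\zeta(\theta)=\nabla\Lb_n(\theta)-H(\theta-\theta_0)$, and let $\delta$ be the supremum of $|\zeta|_\infty$ on the segment $[\theta',\hth]$. A Taylor expansion of $\nabla R$ gives $\delta\le G_n+O_P(K_ns/n)$. Moreover, $\Gamma_nK_ns/n=o(\Gamma_n/\sqrt n)=o(\lambda)$. By~\eqref{event}, we may therefore assume that
\[
\Gamma_n\delta\le\lambda\min(1,c_1/4).
\]
The vector $v'=\theta'-\theta_0$ vanishes outside $\A$ and satisfies $(Hv')_\A=-\zeta_\A(\hth)$. Hence
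\[
|v'|_\infty\le\Gamma_n\delta\le\lambda,\qquad|(Hv')_\A|_\infty\le\delta,\qquad|(Hv')_{\A^c}|_\infty\le\Gamma_n\delta .
\]
It follows that $|w^\top Hv'|\le2\Gamma_n\delta B$, and
\[
\Lb_n(\hth)-\Lb_n(\theta')=\int_0^1w^\top\{H(v'+tw)+\zeta(\theta'+tw)\}\,dt\ge\kappa|w|_2^2-3\Gamma_n\delta B .
\]
For $k\in\A\setminus\Ec$, the penalty of $\hth_k$ is the largest possible, and this largest value is at most $b\lambda^2$. For $k\in\Ec$, we have $|w_k|\ge|v_k|-|v'_k|\ge(c_0-b-1)\lambda$. Comparing the criterion at $\hth$ and at $\theta'$, and using~\eqref{penlow} outside $\A$, we obtain
\[
0\ge\{\kappa(c_0-b-1)^2-b\}\lambda^2|\Ec|+c_1\lambda|v_{\A^c}|_1-3\Gamma_n\delta B\ge c_1\lambda B/4 .
\]
Thus $B=0$, and the support of $\hth$ is $\A$. No vector supported in $\A$ has a larger penalty than $\hth$, so $\hth$ minimizes $\Lb_n$ among such vectors of $\Theta$.

\medskip
\noindent\emph{Point (ii).} Let $a$ be deterministic and supported in $\A$, with $|a|_1\le1$. Put $f=a^\top\nabla_\theta\ell(\theta_0;\cdot)$, so that $[f]_m\le L$. When $B=0$ we have $z=0$, and hence
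\[
a^\top Hv+Z_n(f)=-a^\top\{\nabla R(\hth)-Hv\}-a^\top\{\nabla\Delta(\hth)-\nabla\Delta(\theta_0)\}.
\]
The first term on the right is $O_P(K_ns/n)$. For fixed $t$, Lemma~\ref{l:unif}(ii) with $\rho=ts/\sqrt n$ controls the second term on the event $|v|_2\le t\sqrt{s/n}$. By Theorem~\ref{t:rate}, that term is thus $O_P(s/n)$. Therefore
\begin{equation}\label{expansion}
a^\top H(\hth-\theta_0)=-Z_n(f)+O_P(K_ns/n).
\end{equation}
Theorem~\ref{t:rank}(ii) now gives the announced expansion.

By the Cram\'er--Wold device, it remains to prove that $\sqrt nP_nf^*$ converges to $\mathcal N(0,\sigma^2)$ when $a_\A^\top Ma_\A\to\sigma^2$. By~\eqref{star}, $|f^*(U)|$ is at most a constant times a convex combination of the identically distributed variables $m(\bar U_j)$. The variables $f^*(U)^2$ are thus uniformly integrable, and Lindeberg's theorem settles case (a).

In case (b), $f^*$ is bounded in $L^{\tau'}$ for some $\tau'\in(\tau,1/\omega)$. Truncate it at level $n^{1/8}$ and recenter. By~\eqref{dav}, this changes $\sqrt nP_nf^*$ by $o(1)$ in $L^2$, and the long-run variance by $o(1)$. Split the sample into blocks of length $\lfloor n^{1/4}\rfloor$, separated by gaps of length $\lfloor n^{1/8}\rfloor$. The covariances decay geometrically, uniformly in $n$. Hence the gaps and the last incomplete block are negligible, and the variance of a block sum divided by its length tends to $\sigma^2$. By the covariance inequality for bounded variables, the characteristic function of the total differs by $O(n\alpha(\lfloor n^{1/8}\rfloor))=o(1)$ from that for independent blocks. Each block sum is $O(n^{3/8})$, so Lindeberg's theorem applies again. \qed

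\subsection{Proof of Proposition~\ref{p:sharp}}

In (i), (iii) and (iv), $C$ is the independence copula, $\Theta$ is the ball of radius $1/2$ around $\theta_0$, and $v=\theta-\theta_0$. In these three cases $R=|v|_2^2/2$, so that $K_n=1$ and $\Gamma_n=2$.

(i) Take $p=s$, $\theta_0=\1$, $h(u)=12(u_1-1/2)(u_2-1/2)$ and $\ell=\{|v|_2^2+h(u)(\1^\top v)^2\}/2$. The second derivative of $\Lb_n$ in the direction $\1$ is $s+s^2\hP h$. Since $\sqrt n\hP h$ is asymptotically standard normal, this derivative is negative with a probability that has a positive limit. On that event, the criterion is strictly concave in the direction $\1$ near any point without zero coordinates. No such point is an interior minimizer.

(ii) Take $d=2p$, $\Theta=\{\theta:|\theta|_1\le3/4\}$ and $\ell=-\ln c_\theta$, where
\[
c_\theta(u)=\prod_{k=1}^p\{1+\theta_k(1-2u_{2k-1})(1-2u_{2k})\}.
\]
The loss is separable, its derivatives are bounded, and $\nabla^2R$ is diagonal with entries bounded away from zero. Let $t=\min(1/2,\sqrt{\ln p/n})$. The Kullback--Leibler divergence of $c_{t\mathbf e_k}$ from $c_0$ is at most the $\chi^2$ divergence $t^2/9$. By Fano's inequality, any estimator of $k$ errs, for some $k$, with probability at least $1-(nt^2/9+\ln2)/\ln p\ge8/9-o(1)$.

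(iii) Take $\theta_0=1$, $f(u)=u_1^{-1/2}(u_2-1/2)$ and $\ell=v^2/2-vf(u)$. Then $\hP f$ is a linear rank statistic with Wilcoxon scores and regression constants $\{(n+1)/i\}^{1/2}$. Their largest square is $n+1$, and their centered sum of squares is equivalent to $n\ln n$. The ratio tends to zero, so the permutational central limit theorem~\cite{H61} shows that $\sqrt{12n/\ln n}\,\hP f$ is asymptotically standard normal. The penalty is eventually constant on $\Theta$, so $\hth-\theta_0=\hP f$ with probability tending to one.

(iv) Take $f_k(u)=u_{2k-1}^{-\omega}(u_{2k}-1/2)$ and $\ell=\sum_k\{v_k^2/2-v_kf_k(u)\}$. The variables $f_k(U)$ are symmetric, so
\[
\Pb(|P_nf_k|>1)\ge\tfrac12\Pb(|f_k(U)|>n)\ge c\,n^{-1/\omega}
\]
for some $c>0$. These events are independent in $k$. With probability tending to one, some $k\ge2$ therefore satisfies $|P_nf_k|>1\ge\lambda$. No interior minimizer then has $\theta_k=0$. \qed

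\section{Regularity conditions for the examples}\label{a:reg}

\paragraph{Envelopes.}
Let $m_0\ge1$ be non-increasing and square-integrable. Put $k(t)=\min(t^{1/4},t^{3/4})$ and $m(x)=\sup_{z\le1/2}m_0(z)k(z/x)$. Then $m\ge m_0$, and~\eqref{env} holds with $\eta=1/4$. Comparing the value at $z$ with those on $[z/2,z]$ gives $m(x)^2\lesssim\int_0^{1/2}m_0(z)^2k(z/x)^2\,dz/z$. Since $\int_0^\infty k(z/x)^2dx=4z$, the map $m$ is square-integrable.

\paragraph{Tempered maps.}
Tempered maps form an algebra. It is stable under composition with smooth maps whose derivatives grow polynomially, such as $(x_i)\mapsto\ln\sum_ie^{x_i}$. If $g$ is tempered and $e^g$ grows polynomially, then $e^g$ is tempered. A variable $u_j$ may be replaced by any map whose logit is tempered.

The maps $\ln u$ and $\ln(1-u)$ are tempered. So are $\ln(-\ln u)$ and $\ln(1-u^\vartheta)$ for $\vartheta>0$: near zero they are functions of $\ln u$ and $\vartheta\ln u$ with bounded derivatives, and near one they differ from $\ln(1-u)$ by smooth functions. The normal hazard rate $h$ satisfies $h'(z)=h(z)\{h(z)-z\}$ and $h(z)\le1+|z|$. The derivative $h(z)+h(-z)$ of $\logit\circ\,\Phi$ is bounded away from zero. Hence $\logit\circ\,\Phi$ and its inverse have polynomially growing derivatives. Thus $\Phi^{-1}$ is tempered, and so are the Gaussian log-density and the logits of the Gaussian conditional distribution functions.

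The Clayton log-density is a combination of $1$, the $\ln u_j$ and $\ln\{1+\sum_j(u_j^{-\vartheta}-1)\}$, with coefficients that are smooth in $\vartheta$. It is tempered because $\ln(u^{-\vartheta}-1)=\ln(1-u^\vartheta)-\vartheta\ln u$ is. The bivariate conditional distribution function is $w^{1+1/\vartheta}$, where $-\logit w=\vartheta\ln u_2+\ln(u_1^{-\vartheta}-1)$, so its logit is tempered too.

For the Gumbel family, let $t=\sum_j(-\ln u_j)^\vartheta$. Then $\ln t$ is tempered, and so is $t^{1/\vartheta}\le-\sum_j\ln u_j$. The log-density is a combination of $1$, $t^{1/\vartheta}$, the $\ln u_j$, the $\ln(-\ln u_j)$ and $\ln\sum_{k=1}^da_{d,k}t^{k/\vartheta-d}$. The coefficients satisfy $a_{1,1}=1/\vartheta$ and $a_{d+1,k}=a_{d,k-1}/\vartheta+(d-k/\vartheta)a_{d,k}$. They are positive for $\vartheta>1$, so the last term is tempered. The Clayton and Gumbel scores are unbounded, as $u_1\to0$ and $u_1\to1$ respectively, so their Fisher information is positive.

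Finally, suppose that a bivariate density is positive and smooth on the closed square, jointly with $\vartheta$, as for the Frank family. Its logarithm is tempered. If $h$ is the conditional distribution function of $U_1$, then $h/u_1$ and $(1-h)/(1-u_1)$ are positive and smooth on the closed square. Hence $\logit h$ is tempered.

\paragraph{Proof of Proposition~\ref{p:cond}.}
Let $\Lambda(t;u)=-\ln c_t(u)$ and $x=v-\1/2$, so that $|\theta^\top x|\le D/2$. A $\theta$-derivative of order $i\le3$ of the loss is $\partial_t^i\Lambda(\theta^\top x;u)\,x_{k_1}\cdots x_{k_i}$. The $t$-derivatives of $\Lambda$ up to order five, and their weighted $u$-derivatives up to order two, are bounded by a multiple of $M_0(u)=\sum_{l\le d_0}m(\bar u_l)$. Differentiating in $v_j$ either produces a factor $\theta_j$ or removes one of at most three factors. Summing over $j$ thus costs at most a factor $D+3$, and Assumption~\ref{A3} follows.

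The conditional margins of $U$ are uniform, so $\E[M_0(U)\mid V]$ is a constant. Hence $|w^\top Hw|$ and $|w^\top\nabla^2\partial_{\theta_k}R(\theta)w|$ are at most a constant times $w^\top\cov(V)w$. This bounds $\|H\|_\op$ and $K_n$.

The ratio $\int(\sqrt{c_t}-\sqrt{c_{t'}})^2/(t-t')^2$ is bounded away from zero for $t\ne t'$ in $[-D/2,D/2]$. To see this, apply Fatou's lemma along a convergent sequence of pairs. Use injectivity if the two limits differ, and the positive Fisher information if they agree. The Kullback--Leibler divergence dominates the numerator, so $R(\theta)$ is at least a positive constant times $(\theta-\theta_0)^\top\cov(V)(\theta-\theta_0)$. \qed

\paragraph{Gaussian copulas.}
We have $\|\Sigma-\Sigma_0\|_\op\le\|\Sigma-\Sigma_0\|_\row\le|\theta-\theta_0|_1$. A Neumann series shows that the ball of radius $1/(2K)$ lies in $\Theta'$. On $\Theta'$, each $\theta$-derivative of order $i\in\{1,2,3\}$ has the form $c+z^\top Bz$, with $c$ bounded. Here $B$ is a fixed linear combination of products $\Sigma^{-1}E_1\Sigma^{-1}\cdots E_i\Sigma^{-1}$, where each $E_j$ has two entries equal to one and the others zero. Thus $\sum_{j,k}|B_{jk}|$ is bounded. The norms $[z_jz_k]_m$ are bounded too, which gives Assumption~\ref{A3}.

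Next, $2R=\sum_j(x_j-1-\ln x_j)$, where the $x_j\le2K^2$ are the eigenvalues of $\Sigma^{-1}\Sigma_0$. This is at least a positive constant times $\sum_j(x_j-1)^2$, the squared Frobenius norm of $\Sigma^{-1/2}(\Sigma_0-\Sigma)\Sigma^{-1/2}$. Quadratic growth on $\Theta'$ follows. The second and third directional derivatives of $R$ are sums of traces of products of $\Sigma^{-1}$, $\Sigma_0$ and the directions. They are bounded by a constant times the product of the Frobenius norms of the directions, so $\|H\|_\op$ and $K_n$ are bounded.

Finally, let $S=(Z_n(z_jz_k))_{j,k}$. Then
\[
|\Delta(\theta)|=\tfrac12\big|\mathrm{tr}\{\Sigma^{-1}(\Sigma-\Sigma_0)\Sigma_0^{-1}S\}\big|\le2K^2|\theta-\theta_0|_1\max_{j,k}|S_{jk}| .
\]
By Theorem~\ref{t:rank}(i) with $q=2\vee\ln d$, the maximum is $O_P(\delta_n(q))=o_P(\lambda_n)$.

\paragraph{Vines.}
Each term of the log-density is a pair log-density evaluated at iterated conditional distribution functions. It is tempered, by the substitution rule above. In the two cases considered, each term involves a bounded number of variables and parameters, and finitely many functional forms occur. Moreover, each parameter enters a bounded number of terms. This gives Assumption~\ref{A3} and bounds $\|H\|_\row$ and $K_n$. Since
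\[
R(\theta_0+v)\ge\tfrac12v^\top Hv-\tfrac16K_n|v|_1|v|_2^2,
\]
Assumption~\ref{A4} holds on a ball of small fixed radius. For a truncated D-vine, order the parameters by the first variable of their edge. Then $H$ and $H_{\A\A}$ have bounded bandwidth. The entries of the inverse of a positive definite band matrix decay geometrically away from the diagonal, with constants that depend only on the bandwidth and the extreme eigenvalues~\cite{DMS}. Hence $\Gamma_n$ is bounded.

\end{document}
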